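\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\bb}{\mathfrak b}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
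\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Finiteness of log canonical models]{A short proof of the finiteness of log canonical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Li's theorem that only finitely many log canonical models occur on a rational polytope in the relative interior of a convex set of klt boundaries of non-negative relative Kodaira dimension. The whole polytope is encoded by a single klt pair with rational coefficients on a projective bundle. The existence of log canonical models for klt pairs with real coefficients follows.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are defined over $\mathbb C$. They are quasi-projective, as required by the definition of log canonical models in \cite{BCHM10, Li20}.

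The log canonical ring of a klt pair with rational boundary is finitely generated \cite{FM00, BCHM10}, and its $\Proj$ is the log canonical model. This description does not tell how the model changes with the boundary, and it is not available for real boundaries. Z.~Li dealt with both issues in the following theorem. Given a morphism $\pi: X\to U$, a set $P$ of boundaries on $X$ and a rational map $\phi: X\dto Z/U$, let $\Aa_{\phi,\pi}(P)$ be the set of $\De\in P$ for which $\phi$ is the log canonical model of $(X,\De)$ over $U$.

\begin{theorem}[{\cite[Theorem 1.1]{Li20}}]\label{thm: main}
Let $\pi: X\to U$ be a projective morphism of normal varieties. Let $Q\subset\WDiv(X)_\Rr$ be a convex set such that $(X,\De)$ is klt and $\kappa(K_X+\De;X/U)\geq 0$ for all $\De\in Q$. Then every rational polytope $P$ in the relative interior of $Q$ has a finite partition
\[
P=\bigsqcup_{i}\Aa_{\phi_i,\pi}(P)
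\]
for some rational maps $\phi_i: X\dto Z_i/U$, and the closure of each part is a finite union of rational polytopes.
\end{theorem}

The argument also gives the next statement, versions of which were proved in \cite{Hu20, Jia20, Li20}.

\begin{corollary}\label{cor: real}
Let $(X,\De)$ be a klt pair with real coefficients, projective over $U$. If $|K_X+\De/U|_\Rr\neq\emptyset$, for instance if $\kappa(K_X+\De;X/U)\geq 0$, then $(X,\De)$ has a log canonical model over $U$.
\end{corollary}

We obtain both results from a finite generation theorem that assumes neither bigness nor anything about Kodaira dimensions.

\begin{theorem}\label{thm: adjoint}
Let $\pi: X\to U$ be a projective morphism of normal varieties. Let $\De_1,\dots,\De_k$ be $\Qq$-divisors with the same support such that every $(X,\De_i)$ is klt. Take $m\in\Zz_{>0}$ such that every $L_i=m(K_X+\De_i)$ is Cartier. Then the $\Oo_U$-algebra
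\[
\bigoplus_{a\in\Zz_{\geq 0}^k}\pi_*\Oo_X(a_1L_1+\dots+a_kL_k)
\]
is finitely generated.
\end{theorem}

Theorem \ref{thm: main} belongs to Shokurov's geography of log models \cite{Sho96}. For boundaries containing a fixed ample divisor, the corresponding result is \cite[Corollary 1.1.5]{BCHM10}. Li reduces to that case by constructing one relative Iitaka fibration for all of $P$, flattening it, and comparing the canonical bundle formulas of the different boundaries. Jiao \cite{Jia20} treats polytopes of constant Kodaira dimension by a similar reduction, using weak semistable reduction. Hu \cite{Hu20} obtains the existence statement from a canonical bundle formula with real coefficients. A stronger geography follows from the minimal model and abundance conjectures \cite{SC11}. A proof of abundance has been announced in \cite{OAI26}, and we do not use it.

Our proof has two steps. First, the algebra in Theorem \ref{thm: adjoint} is the section algebra of $\Oo_Y(1)$ on $Y=\Pp_X(\bigoplus_i\Oo_X(L_i))$, and we find a \emph{klt} pair $(Y,\Ga)$ with $m(K_Y+\Ga)\sim_\Qq\Oo_Y(1)$. Second, the degrees of finitely many generators cut $P$ into cells, and the log canonical model on each cell can be written down directly. The only deep input is finite generation for one klt pair with rational boundary (Theorem \ref{thm: one pair}), which is the known result that \cite{Li20} starts from. The canonical bundle formula enters through the proof of that theorem and nowhere else. No fibration is constructed or compared as the boundary varies, and \cite[Corollary 1.1.5]{BCHM10} is not invoked.

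This outline has precedents. The projective bundle appears in the proof of \cite[Corollary 1.1.9]{BCHM10}, where the natural boundary on $Y$ is only log canonical and an ample divisor is used to make it klt. The second step adapts the method of \cite[\S 4]{ELMNP06}; see also \cite{CL13} and \cite[\S 4]{KKL16}. The closest work is that of Hu and Liu \cite[Lemma 3.1, Proposition 3.2]{HL26}, who combine a fiber product of $\Pp^1$-bundles with the same method to treat real boundaries on compact K\"ahler spaces. Their auxiliary boundary is reduced, and they obtain its finite generation from a Zariski decomposition statement that implies log abundance. What we add is the observation that moving the $\De_i$ slightly away from their barycenter makes the pair on $Y$ klt without changing its class. This removes the need for both the ample divisor and abundance, and the relative interior hypothesis provides the room for the move.

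Section \ref{sec: preliminaries} fixes notation and states the results we quote. Section \ref{sec: adjoint} proves Theorem \ref{thm: adjoint}. Section \ref{sec: finiteness} deduces Theorem \ref{thm: main} and Corollary \ref{cor: real}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation and conventions}\label{subsec: notation}

A rational polytope is the convex hull of finitely many rational points. The relative interior $C^\circ$ of a polytope $C$ consists of the convex combinations of its vertices in which all weights are positive. For $a\in\Rr_{\geq 0}^k$ we put $|a|=\sum_i a_i$.

Let $\pi: X\to U$ be a projective morphism of normal varieties. For an $\Rr$-divisor $D$, the set $|D/U|_\Rr$ consists of the effective divisors $B\sim_{U,\Rr}D$. Locally on $U$, such a $B$ has the form $D+\sum_l r_l\di(f_l)$ with $r_l\in\Rr$ and $f_l\in K(X)^*$. If $\pi_*\Oo_X(\lfloor nD\rfloor)\neq 0$ for some $n>0$, then twisting by a sufficiently ample divisor on $U$ shows that $|D/U|_\Rr\neq\emptyset$. In particular,
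\begin{equation}\label{eq: kappa}
\kappa(D;X/U)\geq 0\quad\Longrightarrow\quad |D/U|_\Rr\neq\emptyset.
\end{equation}
We need nothing else about Kodaira dimensions.

For a Cartier divisor $L$, the base ideal $\bb(L)$ is the image of the map $\pi^*\pi_*\Oo_X(L)\otimes\Oo_X(-L)\to\Oo_X$. It satisfies $\bb(L)\bb(L')\subset\bb(L+L')$. We identify a prime divisor over $X$ with its valuation $v$. We write $v(D)$ for its coefficient in the pullback of an $\Rr$-Cartier divisor $D$, and $v(\bb)$ for the order of an ideal $\bb$ along it.

\subsection{Ample models and log canonical models}

\begin{definition}[{\cite[Definitions 3.6.5, 3.6.7]{BCHM10}}]\label{def: ample model}
Let $D$ be an $\Rr$-Cartier divisor on $X$. Let $\phi: X\dto Z/U$ be a rational map to a normal variety projective over $U$, resolved by $p: W\to X$ and $q: W\to Z$. Then $\phi$ is the \emph{ample model} of $D$ over $U$ if $q_*\Oo_W=\Oo_Z$ and
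\[
p^*D\sim_{U,\Rr}q^*A+E,
\]
where $A$ is ample over $U$, $E\geq 0$, and every member of $|p^*D/U|_\Rr$ is $\geq E$. The \emph{log canonical model} of a klt pair $(X,\De)$ is the ample model of $K_X+\De$.
\end{definition}

Pullback by a projective birational morphism of normal varieties is a bijection on $\Rr$-linear systems over $U$, so it is enough to check the definition on one resolution. Two ample models of $D$ differ by an isomorphism of their targets \cite[Lemma 3.6.6 (1)]{BCHM10}, and we identify such maps. Positive multiples of $D$ have the same ample model as $D$.

\subsection{Finite generation}\label{subsec: fg}

For a $\Qq$-divisor $D$, let
\[
R(X/U,D)=\bigoplus_{n\geq 0}\pi_*\Oo_X(\lfloor nD\rfloor).
\]
We use two standard facts about Veronese subalgebras. Finite generation of $R(X/U,D)$ is unaffected if $D$ is replaced by a divisor $\Qq$-linearly equivalent to a positive rational multiple of $D$ \cite[\S 2.3]{Cor07}. If $R(X/U,D)$ is finitely generated, then for some $d\in\Zz_{>0}$ the algebra $R(X/U,dD)$ is generated in degree one over its part of degree zero \cite[Lemme 2.1.6]{EGA2}.

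\begin{theorem}[Birkar--Cascini--Hacon--McKernan, Fujino--Mori]\label{thm: one pair}
Let $Y\to U$ be a projective morphism of normal varieties and let $(Y,\Ga)$ be a klt pair, where $\Ga$ is a $\Qq$-divisor. Then $R(Y/U,K_Y+\Ga)$ is a finitely generated $\Oo_U$-algebra.
\end{theorem}

See \cite[Corollary 1.1.2]{BCHM10} for the case where $U$ is a point, and \cite[\S 6]{Kaw09} for the relative form.

\begin{remark}
The relative form can also be recovered from the absolute one. After resolving and compactifying, we may assume that $g: Y\to U$ is a morphism of projective varieties and that $(Y,\Ga)$ is klt and log smooth. Put $D=K_Y+\Ga+(\dim U+1)g^*A$ with $A$ very ample on $U$. By Bertini's theorem and the absolute case, the ring of global sections of $D$ is finitely generated. By \cite[Variant 1.6]{PS14}, $g_*\Oo_Y(nD)$ is globally generated whenever $n>0$ and $n\Ga$ is integral. Hence $R(Y/U,D)$ is finitely generated, and locally on $U$ it is isomorphic to $R(Y/U,K_Y+\Ga)$.
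\end{remark}

\section{Adjoint rings and projective bundles}\label{sec: adjoint}

We will construct the boundary on the projective bundle one chart at a time. The following form of Koll\'ar's Bertini theorem \cite[Theorem 4.8]{Kol97} then combines the charts.

\begin{lemma}\label{le: bertini}
Let $\Ga_1,\dots,\Ga_k$ be effective, $\Qq$-linearly equivalent $\Qq$-divisors on a normal variety $Y$ such that the $K_Y+\Ga_i$ are $\Qq$-Cartier. Suppose that $Y$ is covered by open sets $Y_i$ such that $(Y,\Ga_i)$ is klt on $Y_i$. Then $(Y,\Ga)$ is klt for some effective $\Qq$-divisor $\Ga\sim_\Qq\Ga_1$.
\end{lemma}

\begin{proof}
Write $\Ga_i=\Ga_1+\frac1N\di(f_i)$ with an integer $N\geq 2$. For a resolution $\mu: Y'\to Y$, define $\Ga_i'$ by $K_{Y'}+\Ga_i'=\mu^*(K_Y+\Ga_i)$. Choose $\mu$ so that $\bigcup_i\Supp\Ga_i'$ has simple normal crossings and $(f_1:\dots:f_k)$ is a morphism $Y'\to\Pp^{k-1}$. Let $\Theta=\min_i\Ga_i'$, taken coefficient by coefficient. Every prime divisor on $Y'$ meets some $\mu^{-1}(Y_i)$, so all coefficients of $\Theta$ are less than $1$.

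Let $f$ be a general linear combination of the $f_i$, and put $\Ga=\Ga_1+\frac1N\di(f)$. On $Y'$, the divisor $M=\di(f)-\min_i\di(f_i)$ is the pullback of a general hyperplane, and
\[
\mu^*(K_Y+\Ga)=K_{Y'}+\Theta+\tfrac1N M.
\]
By Bertini's theorem, $\Theta+\frac1N M$ has simple normal crossing support and coefficients less than $1$. Finally, $\Ga\geq\mu_*\Theta=\min_i\Ga_i\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: adjoint}]
For a rational number $0<\ep<1$, put
\[
\De_i^\ep=\De_i+\ep\sum_{j=1}^k(\De_i-\De_j).
\]
Then
\begin{equation}\label{eq: perturbed}
m(K_X+\De_i^\ep)=(1+k\ep)L_i-\ep\sum_j L_j,
\end{equation}
so $K_X+\De_i^\ep$ is $\Qq$-Cartier. Since the $\De_j$ have the same support, $\De_i^\ep$ is effective for small $\ep$. Discrepancies on a fixed log resolution are continuous in $\ep$, so we can fix $\ep$ such that every $(X,\De_i^\ep)$ is klt.

Consider the projective bundle
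\[
\rho: Y=\Proj_X\Sym\Big(\bigoplus_{i=1}^k\Oo_X(L_i)\Big)\to X,
\]
and let $H$ be a divisor with $\Oo_Y(H)\simeq\Oo_Y(1)$. The algebra in the statement is $R(Y/U,H)$. The $i$-th summand defines a coordinate hyperplane $T_i\subset Y$, and $H_i=T_i+\rho^*L_i$ is linearly equivalent to $H$. Put $T=\sum_i T_i$. By the relative Euler sequence we may take $K_Y=\rho^*K_X-T$. (Weil divisors can be pulled back because $\rho$ is smooth.)

Define effective $\Qq$-divisors
\[
\Ga_i=\rho^*\De_i^\ep+\Big(1-\frac{\ep}{m}\Big)T+\frac{1+k\ep}{m}\,T_i.
\]
By \eqref{eq: perturbed},
\[
m(K_Y+\Ga_i)=(1+k\ep)H_i-\ep\sum_j H_j\sim_\Qq H.
\]
The open sets $Y_i=Y\setminus T_i$ cover $Y$. Locally over $X$ we have $Y_i=X\times\mathbb A^{k-1}$, and there $\Ga_i$ is the sum of $\De_i^\ep\times\mathbb A^{k-1}$ and the coordinate hyperplanes, each with coefficient $1-\ep/m<1$. Taking the product of a log resolution of $(X,\De_i^\ep)$ with $\mathbb A^{k-1}$, we see that $(Y,\Ga_i)$ is klt on $Y_i$.

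Lemma \ref{le: bertini} gives a klt pair $(Y,\Ga)$ with rational boundary such that $m(K_Y+\Ga)\sim_\Qq H$. By Theorem \ref{thm: one pair}, $R(Y/U,H)$ is finitely generated.
\end{proof}

\section{Finiteness and existence of log canonical models}\label{sec: finiteness}

The next proposition holds for arbitrary Cartier divisors. Its method is that of \cite[\S 4]{ELMNP06}: the function $o_v$ below also appears in \cite[Lemma 3.1]{HL26}, and the cells are formed like the GIT cones of \cite{BH06}. We give a full proof, since we need real divisors over a base and have no bigness.

\begin{proposition}\label{prop: cells}
Let $\pi: X\to U$ be a projective morphism of normal varieties, let $L_1,\dots,L_k$ be Cartier divisors on $X$, and write $L_a=\sum_i a_iL_i$. Suppose that $\bigoplus_{a\in\Zz_{\geq 0}^k}\pi_*\Oo_X(L_a)$ is a finitely generated $\Oo_U$-algebra. Then
\[
\Ee=\{D\in\conv(L_1,\dots,L_k) : |D/U|_\Rr\neq\emptyset\}
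\]
is a rational polytope, possibly empty. Moreover, there are finitely many rational polytopes $C\subset\Ee$ whose relative interiors cover $\Ee$, such that the divisors in each $C^\circ$ have a common ample model over $U$.
\end{proposition}

\begin{proof}
We may assume that $\dim X>0$ and $\Ee\neq\emptyset$. Grade the algebra by $|a|$, and choose $d$ so that its $d$-th Veronese subalgebra is generated in degree one. It suffices to prove the assertions for $d\Ee$. Let $G_1,\dots,G_n$ be the divisors $L_a$ with $a\in\Zz_{\geq 0}^k$, $|a|=d$ and $\pi_*\Oo_X(L_a)\neq 0$. For a divisor $D$ and a prime divisor $v$ over $X$, put
\begin{gather*}
\Lambda(D)=\Big\{t\in\Rr_{\geq 0}^n : |t|=1,\ \sum_j t_jG_j=D\Big\},\\
o_v(D)=\min_{t\in\Lambda(D)}\sum_j t_j\,v(\bb(G_j)),
\end{gather*}
with $o_v(D)=+\infty$ if $\Lambda(D)=\emptyset$. The function $o_v$ is convex.

\medskip
\noindent\emph{Step 1. If $D\in d\Ee$ and $B\in|D/U|_\Rr$, then $o_v(D)\leq v(B)$ for every $v$.}

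Choose an affine open set $V\subset U$ such that $\pi^{-1}(V)$ meets the center of $v$ and, on $\pi^{-1}(V)$, the divisor $B-D$ is a real combination of principal divisors $\di(f_1),\dots,\di(f_s)$. The conditions
\[
a\in\Rr_{\geq 0}^k,\qquad |a|=d,\qquad L_a+\sum_l r_l\di(f_l)\geq 0\ \text{ on }\pi^{-1}(V)
\]
on $(a,r)\in\Rr^k\times\Rr^s$ define a rational polyhedron. One of its points gives $D$ and $B$, so it is enough to prove that
\begin{equation}\label{eq: lower bound}
o_v(L_a)\leq v(L_a)+\sum_l r_l\,v(f_l)
\end{equation}
on the whole polyhedron. Each of its points is a convex combination of its rational points. The left side of \eqref{eq: lower bound} is convex and the right side is linear, so we may assume that $(a,r)$ is rational.

Take $e\in\Zz_{>0}$ with $(ea,er)$ integral. Then $f=\prod_l f_l^{er_l}$ is a section of $\pi_*\Oo_X(L_{ea})$ over $V$, and $|ea|=ed$. By the choice of $d$, $f$ is a sum of products $g_1\cdots g_e$, where $g_h$ is a non-zero section of some $\pi_*\Oo_X(G_{j_h})$ over $V$ and $\sum_h G_{j_h}=eL_a$. At least one of these products satisfies $v(g_1\cdots g_e)\leq v(f)$. For that product,
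\[
e\,o_v(L_a)\leq\sum_h v(\bb(G_{j_h}))\leq\sum_h\big(v(G_{j_h})+v(g_h)\big)\leq e\,v(L_a)+v(f),
\]
which is \eqref{eq: lower bound}.

In particular, $\Lambda(D)\neq\emptyset$ for all $D\in d\Ee$. Since $d\Ee$ is convex and contains every $G_j$, it equals the rational polytope $\conv(G_1,\dots,G_n)$.

\medskip
\noindent\emph{Step 2. Let $D\in d\Ee$ be rational. For sufficiently divisible $N>0$, the divisor $ND$ is Cartier, $\bb(ND)\neq 0$, and $v(\bb(ND))\leq N o_v(D)$ for every $v$.}

The polytope $\Lambda(D)$ is rational and does not depend on $v$. Take $N$ such that $Nt$ is integral for each of its vertices $t$. For every vertex we have $ND=\sum_j Nt_jG_j$, hence
\[
\prod_j\bb(G_j)^{Nt_j}\subset\bb(ND).
\]
The claim follows because the minimum defining $o_v(D)$ is attained at a vertex.

\medskip
\noindent\emph{Step 3. The set $d\Ee$ is covered by the relative interiors of finitely many rational polytopes $C\subset d\Ee$ on which every $o_v$ is affine.}

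For $J\subset\{1,\dots,n\}$, let $P_J=\conv(G_j : j\in J)$. For $D\in d\Ee$, let $C(D)$ be the intersection of all $P_J$ containing $D$. It is a rational polytope, and only finitely many polytopes arise in this way.

Fix $D$ and $v$. By linear programming duality, there is an affine function $\ell$ such that $\ell(G_j)\leq v(\bb(G_j))$ for all $j$ and $\ell(D)=o_v(D)$. Let $J$ be the set of $j$ with $\ell(G_j)=v(\bb(G_j))$. By the definition of $o_v$, we have $\ell\leq o_v$ on $d\Ee$, with equality exactly on $P_J$. Thus $D\in P_J$, so $C(D)\subset P_J$ and $o_v$ is affine on $C(D)$. As $D$ lies in the relative interior of a face of $C(D)$, the faces of the polytopes $C(D)$ have the required properties.

\medskip
\noindent\emph{Step 4. For $C$ as in Step 3, the divisors in $C^\circ$ have a common ample model.}

Let $D_1,\dots,D_c$ be the vertices of $C$, and take $N$ as in Step 2 for all of them. Choose a resolution $p: W\to X$ such that $\bb(ND_i)\Oo_W=\Oo_W(-F_i)$ for effective divisors $F_i$. Each $Np^*D_i-F_i$ is base point free over $U$, and so defines a morphism $W\to W_i/U$. Let
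\[
W\xrightarrow{\ q\ }Z\longrightarrow W_1\times_U\dots\times_U W_c
\]
be the Stein factorization of their product. Then $Z$ is normal and projective over $U$, $q_*\Oo_W=\Oo_Z$, and $Np^*D_i-F_i\sim q^*A_i$, where $A_i$ is the pullback of $\Oo_{W_i}(1)$ to $Z$. Since $Z$ is finite over the product, $\sum_i\lambda_iA_i$ is ample over $U$ whenever all $\lambda_i>0$.

Let $D\in C^\circ$, and write $D=\sum_i\lambda_iD_i$ with $\lambda_i>0$ and $\sum_i\lambda_i=1$. Then
\[
p^*D\sim_\Rr q^*A+E,\qquad A=\frac1N\sum_i\lambda_iA_i,\qquad E=\frac1N\sum_i\lambda_iF_i\geq 0,
\]
and $A$ is ample over $U$. Any member of $|p^*D/U|_\Rr$ is $p^*B$ for some $B\in|D/U|_\Rr$. For each prime divisor $v$ on $W$, Steps 2, 3 and 1 give, in this order,
\[
v(E)\leq\sum_i\lambda_i\,o_v(D_i)=o_v(D)\leq v(B).
\]
Hence $p^*B\geq E$. So $q\circ p^{-1}: X\dto Z$ is the ample model of $D$ over $U$, and this map depends only on $C$.
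\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\De_1,\dots,\De_k$ be the vertices of $P$. They lie in the relative interior of $Q$, so for small $\ep>0$ each $\De_i+\ep(\De_i-\De_j)$ belongs to $Q$ and is therefore effective. Thus $\Supp\De_j\subset\Supp\De_i$ for all $i,j$; that is, the $\De_i$ have the same support.

Each $K_X+\De_i$ is an $\Rr$-Cartier $\Qq$-divisor, hence $\Qq$-Cartier. Choose $m>0$ such that all $L_i=m(K_X+\De_i)$ are Cartier. By Theorem \ref{thm: adjoint}, Proposition \ref{prop: cells} applies to $L_1,\dots,L_k$. By \eqref{eq: kappa}, the rational affine map $\De\mapsto m(K_X+\De)$ identifies $P$ with $\Ee$. So $P$ is covered by the relative interiors of finitely many rational polytopes $C\subset P$, and on each $C^\circ$ a single map $\phi_C$ is the log canonical model.

Let the $\phi_i$ be the distinct maps among the $\phi_C$. By the uniqueness of ample models, the sets $\Aa_{\phi_i,\pi}(P)$ are disjoint and
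\[
\Aa_{\phi_i,\pi}(P)=\bigcup_{\phi_C=\phi_i}C^\circ.
\]
They therefore partition $P$, and the closure of $\Aa_{\phi_i,\pi}(P)$ is $\bigcup_{\phi_C=\phi_i}C$.
\end{proof}

\begin{remark}\label{rmk: same support}
The set $Q$ served only to show that the vertices of $P$ have the same support, and the Kodaira dimension only to show that $\Ee$ is the whole polytope. So let $P$ be any rational polytope of klt boundaries with the same support. The proof shows that
\[
\{\De\in P : |K_X+\De/U|_\Rr\neq\emptyset\}
\]
is a rational polytope, possibly empty, for which the conclusion of Theorem \ref{thm: main} holds. We do not treat the variant in \cite{Jia20, Li20} in which the supports may differ but the Kodaira dimension is constant.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: real}]
The divisors $\De'$ supported in $\Supp\De$ for which $K_X+\De'$ is $\Rr$-Cartier form a finite dimensional affine space defined over $\Qq$. Those for which $(X,\De')$ is klt and $\Supp\De'=\Supp\De$ form an open neighborhood of $\De$ in this space. Choose a rational polytope in this neighborhood containing $\De$, and apply Remark \ref{rmk: same support}.
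\end{proof}

\end{document}
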